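\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{The Power of Deadlines: Non-Monotone Submodular Maximization\\ over $k$-Systems Lies Strictly between $k+1$ and $k+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many selection tasks amount to maximizing a non-negative submodular function over a $k$-system. Han et al.\ obtained the approximation ratio $(1+\sqrt k)^2$ for this problem, and even for the narrower class of $k$-extendible systems the best known ratio is $k+2+1/k$. We prove that, for all sufficiently large $k$, the optimal ratio lies strictly between $k+1$ and $k+2$. We give a randomized polynomial-time algorithm with ratio $k+2-\Omega(1/\sqrt k)$ on every $k$-system. We also show that a ratio below $k+4-2\sqrt2-\OO(1/k)\approx k+1.17$ requires exponentially many independence queries. Hence the ratio $k+1$ that greedy attains for monotone objectives is impossible for non-monotone ones.
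\end{abstract}

\section{Introduction}

Submodular functions model coverage, diversity and influence, and applications usually restrict the sets that may be chosen. Given a ground set $\N$ of size $n$, we study the problem
\begin{equation}\label{eq:problem}
\max\{f(S):S\in\I\},
\end{equation}
where $f:2^\N\to\mathbb R_{\ge0}$ is submodular and $(\N,\I)$ is a $k$-system. This class contains intersections of $k$ matroids, $k$-matchoids and $k$-extendible systems.

For monotone $f$, greedy has ratio $k+1$~\cite{FNW}. For general $f$, the \textsc{RandomMultiGreedy} algorithm of Han et al.~\cite{Han} has ratio $k+2\sqrt k+1$. Feldman, Harshaw and Karbasi~\cite{FHK20} asked whether a term of order $\sqrt k$ is necessary. Two natural candidates for the optimal ratio are the monotone ratio $k+1$ and the ratio $k+2+1/k$ known for $k$-extendible systems~\cite{FHK17}. We rule out both. Our contributions are:
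\begin{itemize}
\item We present an algorithm, \textsc{LearnedGreedy}, with ratio $k+2-\eta/\sqrt k$ for every $k\ge k_0$, where $\eta>0$ and $k_0$ are absolute constants (Theorem~\ref{thm:alg}). It runs in time polynomial in $n$ and $k$. This improves the best known ratio both for $k$-systems and for $k$-extendible systems.
\item We prove that no algorithm with subexponentially many independence queries beats $k+4-2\sqrt2-\OO(1/k)$, even if it knows $f$ in full (Theorem~\ref{thm:hard}).
\end{itemize}
Both results concern large $k$. We do not determine the optimal additive constant, and our running time is a much larger polynomial than that of~\cite{Han}. All proofs are in the appendices.

\section{Related Work}

\textbf{Algorithms:} Repeated greedy was introduced in~\cite{Gupta} and analyzed more tightly in~\cite{MBK,FHK17}. Building several disjoint solutions at once gives $k+2\sqrt{k+2}+3$~\cite{FHK20}, and adding random discards gives $(1+\sqrt k)^2$~\cite{Han}. For matroid $k$-parity constraints, Feldman and Ward~\cite{FW} reach $0.819k+o(k)$. Aggarwal~\cite{Agg} studies $k$-systems in random-order streams. Table~\ref{tab} lists the closest bounds.

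\textbf{Lower bounds:} Badanidiyuru and Vondr\'ak~\cite{BV} proved hardness $k-\epsilon$ by hiding a large independent set. This was raised to $k+\frac12-\epsilon$ in~\cite{FHK17,FHK20}.

\textbf{Techniques:} We borrow several ideas. These are guiding the search by an auxiliary potential~\cite{FilmusWard}, exponential clocks~\cite{CCPV}, bounding the damage done by rarely chosen elements~\cite{BFNS}, and comparing a set with its intersection with the optimum~\cite{FMV}. Fixed weights on the optimal elements appear, for example, in~\cite{FW}. Our outer loop follows the round-or-cut paradigm~\cite{Carr}. Our hard instance hides a set as in~\cite{BV}, and its objective resembles the directed cuts of~\cite{OGV}.

\begin{table}[h]
\centering
\caption{Non-monotone submodular maximization}\label{tab}
\begin{tabular}{llll}
\toprule
Result & Source & Ratio & Constraint\\
\midrule
\textsc{SimultaneousGreedys} & \cite{FHK20} & $k+2\sqrt{k+2}+3$ & $k$-system\\
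\textsc{RandomMultiGreedy} & \cite{Han} & $k+2\sqrt k+1$ & $k$-system\\
\textsc{SampleGreedy} & \cite{FHK17} & $k+2+1/k$ & $k$-extendible\\
\textsc{LearnedGreedy} & this work & $k+2-\Omega(1/\sqrt k)$ & $k$-system\\
\midrule
Lower bound & \cite{FHK17} & $k+1/2-\epsilon$ & $k$-extendible\\
Lower bound & this work & $k+4-2\sqrt2-\OO(1/k)$ & $k$-system\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries and Notations}

Let $\I\subseteq2^\N$ be non-empty and closed under taking subsets. A \emph{base} of $X$ is a maximal subset of $X$ in $\I$. The pair $(\N,\I)$ is a \emph{$k$-system} if any two bases of any set differ in size by a factor of at most $k$. We access $f$ and $\I$ through value and independence oracles. We write $f(A\mid X)=f(A\cup X)-f(X)$, so $f(u\mid X)=0$ for $u\in X$. We also write $x^+=\max\{x,0\}$, $x^-=(-x)^+$, and $w(X)=\sum_{u\in X}w_u$ for a vector $w$. Constants in $\OO(\cdot)$ are absolute, and $k$ is sufficiently large.

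Let $O$ be an optimal solution. In Section~\ref{sec:alg} we assume that all singletons are independent. We also assume $f(\emptyset)=0$: lowering $f(\emptyset)$ preserves submodularity, and $\emptyset$ can be kept as a candidate. Since $\max_uf(u)\le f(O)\le n\max_uf(u)$, we can try polynomially many scalings of $f$ and assume
\[1\le f(O)\le1+k^{-3}.\]
Then $f(u)\le2$ for every $u$, and all values lie in $[0,2n]$.

A \emph{run} starts from $S=\emptyset$ and \emph{offers} elements one at a time, each at most once. An offered element joins $S$ exactly when $S$ stays independent. Offered elements get labels $t_u>0$ that do not increase over time, and all other elements get $t_u=0$. Elements outside the final $S$ are \emph{rejected}.

We use one result on online learning~\cite{Zink}. On a convex set of diameter $D$, against any sequence of $I$ affine losses with gradients of norm at most $G$, projected online gradient descent has regret $\OO(DG\sqrt I)$.

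\section{A Randomized Algorithm with Ratio below $k+2$}\label{sec:alg}

We fix the parameters
\[q=k^{-1/3},\qquad \lambda=\frac1{kq}=k^{-2/3},\qquad \kappa=k^{-8/5},\qquad \sigma=k^{-1/2}.\]

\subsection{A Fractional Stand-in for the Optimum}

The algorithm maintains a point of
\[\mathcal P=\{(y,v,c)\in([0,1]^\N)^3: v(\N)=1,\ c(\N)\le1\}.\]
It treats $y_u$ as the probability that $u$ is optimal, $v_u$ as the value that $u$ contributes, and $c_u$ as the damage that $u$ can do. The point it tries to imitate is $(y^*,v^*,c^*)$, where $y^*$ is the indicator vector of $O$ and $v^*,c^*$ are as follows.

\begin{lemma}\label{lem:ref}
There are vectors $v^*,c^*$ with $(y^*,v^*,c^*)\in\mathcal P$, where $v^*$ vanishes outside $O$ and $c^*$ vanishes on $O$, and a monotone supermodular function $h$, such that for all $X$,
\[0\le h(X)\le\min\{v^*(X),c^*(X)\}\qquad\text{and}\qquad f(X)\ge v^*(X)-h(X).\]
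\end{lemma}

At the current point $(y,v,c)$, let $H=\{u:y_u\ge3/4\}$ and $L=\N\setminus H$. We use two independent random sets.
\begin{itemize}
\item The set $Y\subseteq H$ contains each $a\in H$ independently with probability $qy_a$.
\item Each $b\in L$ has an independent exponential clock of rate $y_b$, and $R(x)$ is the set of elements whose clocks ring by time $x$. We put $R=R(Z)$, where $Z$ is an independent exponential variable of rate $k$. Thus $\Pr[b\in R]=y_b/(k+y_b)\le1/k$.
\end{itemize}
Define the \emph{deficiencies}
\[d_u(X)=\big(v_u-y_uf(u\mid X\setminus\{u\})\big)^+,\qquad D_K(X)=\sum_{u\in K\setminus X}d_u(X).\]
By submodularity, $d_u$ is non-decreasing in $X$. The algorithm checks inequalities of four kinds:
\begin{align}
\sum_uy_ut_u&\le k\sum_{s\in S}t_s,\tag{C0}\\
D_\N(X)&\le f(X)-v(X)+c(X),\tag{C1}\\
\sum_{r=1}^2\E_Y D_K(X_r\cup Y_r)&\le\sum_{r=1}^2\big(\E_Yf(X_r\cup Y_r)+2c(X_r)\big)+q\,v(K)+q\,v(H),\tag{C2}\\
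\frac1q\E_Yf(Y\mid X)+\sum_{b\in L}y_bf(b\mid X)&\ge1-\frac{v(H)}k-\Big(1+\frac1k\Big)f(X)-c(X).\tag{C3}
\end{align}
Here (C0) refers to a run. In (C2), $Y_r=Y\cap H_r$ for disjoint sets $H_1,H_2\subseteq H$. In (C3), $X\subseteq L$.

\begin{lemma}\label{lem:valid}
Each of (C0)--(C3) can be written as $g(y,v,c)\le0$, where $g$ is a convex function on $\mathcal P$, built from the current point, with $g(y^*,v^*,c^*)\le0$. The value of $g$ and a subgradient at the current point are expectations of polynomially bounded quantities that can be sampled in polynomial time.
\end{lemma}

So a failed check, or a failed average of checks, lets us move closer to $(y^*,v^*,c^*)$.

\subsection{The Algorithm}

\textsc{LearnedGreedy} (Algorithm~\ref{alg:main}) uses two kinds of runs. The first is \textsc{PricedGreedy}. It repeatedly offers the unoffered element with the largest priority
\[\Big(1+\frac{y_u}k\Big)f(u\mid S)-\frac{k+1}{k^2}\,c_u,\]
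as long as that priority is positive, and uses the priority as the label.

The second is \textsc{DeadlineGreedy} (Algorithm~\ref{alg:dead}). It has $J$ phases with thresholds $\tau_j=4(1-j/J)$, where $J$ is a polynomially large perfect square. Its input is a \emph{schedule}: vectors $\one=\gamma^0\ge\gamma^1\ge\dots\ge\gamma^J\ge0$ in $[0,1]^H$ with $\gamma_a^{j-1}-\gamma_a^j\le J^{-1/2}$. Let $\omega$ be uniform on $[0,1]$ and independent of $R$ and $Y$, and put
\[Q^j=R\cup\{a\in Y:\omega\le\lambda\gamma_a^j\}.\]
If $W$ is the set of unoffered elements, then $Q^j\cap W$ simulates the future picks of the run. The schedule withdraws elements of $H$ from this simulation.

\begin{algorithm}[h]
\caption{\textsc{LearnedGreedy}}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $(y,v,c)$ be any point of $\mathcal P$
\REPEAT
\STATE Run \textsc{PricedGreedy}, and let $\gamma$ be the all-ones schedule
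\FOR{$i=1$ \textbf{to} $I$}
\STATE Run \textsc{DeadlineGreedy}$(\gamma)$
\STATE Update $\gamma$ by online gradient descent on the loss~\eqref{eq:loss} of this run
\ENDFOR
\STATE If a check fails, move $(y,v,c)$ by a projected subgradient step for that check
\UNTIL{no check fails}
\STATE \textbf{Output:} the best set produced by any run
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{\textsc{DeadlineGreedy}$(\gamma)$}\label{alg:dead}
\begin{algorithmic}[1]
\STATE $S\gets\emptyset$; $W\gets\N$
\FOR{$j=1$ \textbf{to} $J-1$}
\WHILE{some $u\in W$ has priority $\E f(u\mid S\cup(Q^j\cap W))-\kappa c_u\ge\tau_j$}
\STATE Offer $u$ with label $t_u=\tau_j$, and remove $u$ from $W$
\ENDWHILE
\ENDFOR
\STATE In phase $J$, reject all of $W$ with label $\tau_J=0$
\end{algorithmic}
\end{algorithm}

Let $j(u)$ be the phase in which $u$ leaves $W$. Consider phase $j$. Let $S_j,W_j$ be the sets $S,W$ at its start, and let $\Delta_j$ be the set rejected in it. Order $\Delta_j\cap H$ by non-increasing $\gamma^j_a$, and let $\Delta_{<a}$ be the set of predecessors of $a$ in this order. For $u\in W_j$ and $a\in\Delta_j\cap H$, define
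\[m_u^j=\E f(u\mid S_j\cup(R\cap W_j)),\qquad \bar m_a=\E f\big(a\mid S_j\cup(R\cap W_j\setminus\Delta_j)\cup(Y\cap\Delta_{<a})\big),\]
and put $m_u=m_u^{j(u)}$. The \emph{loss} of the run is the following affine function of a schedule $\hat\gamma$:
\begin{equation}\label{eq:loss}
\LL(\hat\gamma)=\sum_{a\in H}y_a\Big(\sum_{j\le j(a)}(\hat\gamma_a^{j-1}-\hat\gamma_a^j)m_a^j+\one[a\notin S]\,\hat\gamma_a^{j(a)}\bar m_a-t_a\Big).
\end{equation}

Each round checks polynomially many inequalities:
\begin{itemize}
\item (C0) for every run, and (C1) for the output of \textsc{PricedGreedy};
\item (C1) averaged over each of $X=R$, $X=S\cup R$ and $X=S\cup R\cup Y$, for every output $S$;
\item (C2) in the two averaged forms specified in the proofs of Lemmas~\ref{lem:track} and~\ref{lem:two};
\item (C3) averaged over $X=R$.
\end{itemize}

\textbf{Precision:} Expectations are estimated by sampling. Call a quantity \emph{negligible} if it can be pushed below any fixed inverse polynomial in $nk$ by taking $J$, then $I$, and then the number of samples polynomially large. By Hoeffding's inequality, all estimates have negligible error except with probability $k^{-3}$. We condition on this event and omit negligible terms. In the analysis they are only multiplied by polynomials in $n$ and $k$.

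\begin{lemma}\label{lem:stop}
Algorithm~\ref{alg:main} stops after polynomially many rounds, and in its last round all checked inequalities hold.
\end{lemma}

\subsection{The Approximation Ratio}

From now on we consider the last round. Our goal is a run with $kf(S)\ge1-2/k+\Omega(k^{-3/2})$, so we may assume that every run has $f(S)\le1/k$. Let
\[\alpha=\langle y,v\rangle+1-\langle y,c\rangle\in[0,2].\]
Then $v(H)\le\frac43\alpha$ and $c(L)\le4\langle\one-y,c\rangle\le4\alpha$. The first subroutine handles large $\alpha$.

\begin{lemma}\label{lem:priced}
The output of \textsc{PricedGreedy} satisfies $kf(S)\ge1-(2-\alpha)/k-\OO(k^{-2})$.
\end{lemma}

The remaining lemmas concern \textsc{DeadlineGreedy}. Define
\[\Phi_0=\E f(Q^0)=(1-\lambda)\E f(R)+\lambda\E f(R\cup Y),\qquad \Xi=(k\Phi_0-1)^+.\]
Error terms are measured by $\EE_0=1/k+\Xi$ and, for a run with output $S$, by $\EE=\EE_0+c(S)$.

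\begin{lemma}\label{lem:account}
A run with schedule $\gamma$ satisfies $kf(S)\ge k\Phi_0-\LL(\gamma)+k\kappa\,c(S)-\kappa$.
\end{lemma}

\begin{lemma}\label{lem:phi}
We have $k\Phi_0\ge1-1/k+\Xi-\OO(\alpha/k+\lambda\EE_0)$. Moreover, $\E f(R)=\OO(\EE_0)$ and $\E f(R\cup Y)=\OO(q\alpha+\EE_0)$.
\end{lemma}

It remains to push the loss below $1/k$. The next lemma shows that the labels stay close to the learned values.

\begin{lemma}\label{lem:track}
For every run there are numbers $\epsilon_u\ge0$ such that
\begin{equation}\label{eq:track}
y_um_u^j\le y_ut_u+2y_u(\tau_j-t_u)+\epsilon_u\qquad\text{for all }j\le j(u),
\end{equation}
with $\sum_u(|y_ut_u-v_u|+\epsilon_u)=\OO(\EE)$ and $\sum_{a\in H}\epsilon_a=\OO(\alpha/k+\lambda\EE+\kappa)$.
\end{lemma}

The main part of the loss is the \emph{overshoot} $e_a=y_a(\bar m_a-m_a)^+$ of each rejected $a\in H$; we set $e_a=0$ for $a\in S$. It arises when $a$ is rejected in the same phase as elements of $L$ that interact with it. If that phase is predictable, a deadline just before it removes the overshoot. If it is not, then $a$ interacts with different elements in different runs, and the non-negativity of $f$ bounds all these interactions together. To state this, let
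\[\rho(t,t')=\frac12\Big(1-\frac{\min\{t,t'\}}{\max\{t,t'\}}\Big),\qquad\rho(0,0)=0.\]

\begin{lemma}\label{lem:two}
For any two runs, with primes marking the second,
\[\sum_{a\in H}\big(e_a+e_a'\,\rho(t_a,t_a')\big)\le\frac1k+\OO\Big(\frac\alpha k+\lambda(\EE+\EE')\Big).\]
\end{lemma}

\begin{lemma}\label{lem:sched}
Let $\E_{\rm run}$ denote the average over the $I$ runs. Some schedule $\hat\gamma$ satisfies
\[\E_{\rm run}\LL(\hat\gamma)\le\frac{1-\sigma}k+\OO\Big(\frac\alpha k+\lambda\,\E_{\rm run}\EE+\kappa\Big).\]
\end{lemma}

Online gradient descent competes with this schedule, which yields our first result.

\begin{theorem}\label{thm:alg}
There are absolute constants $\eta>0$ and $k_0$ such that, for every $k\ge k_0$, \textsc{LearnedGreedy} runs in time polynomial in $n$ and $k$ and returns $S\in\I$ with
\[f(O)\le\Big(k+2-\frac\eta{\sqrt k}\Big)\E f(S).\]
\end{theorem}

\section{A Lower Bound above $k+1$}\label{sec:hard}

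Let $k$ be a large integer, and put $\nu=\sqrt2-1$, $\nu'=\nu(1-1/k)$ and $\delta=k^{-3}$. Note that $\nu^2+2\nu=1$. Let
\[\lambda_1=\frac\nu k,\qquad\lambda_2=1-\frac1k+\frac2{k^2},\qquad w=(\lambda_1+\lambda_2)(1+\nu').\]

The ground set consists of $m$ disjoint gadgets, where $m\to\infty$. A gadget has one \emph{center} and $k^2$ \emph{leaves}, split into $k$ colors of $k$ leaves each. For a subset $T$ of a gadget, let $p(T)$ be the number of colors that $T$ meets. Put $f(T)=w$ if $T$ contains the center, and $f(T)=p(T)$ otherwise. All set functions in this section are extended additively over the gadgets. The function $f$ is non-negative, and it is submodular because no marginal increases as $T$ grows.

We plant a random set $O$, independently in each gadget. With probability $\nu$ we set $\chi=1$, and $O$ takes one uniformly random leaf of each color. Otherwise $\chi=0$, and $O$ takes the center. Let $C(T)$ count the colors in which $T$ has a leaf outside $O$, and let $\xi(T)=(p(T)-2)^+$. Define the \emph{hidden costs}
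\begin{align*}
\phi_1^O(T)&=\xi(T)+\big(1+\chi(1-1/k)\big)\one[T\ne\emptyset],\\
\phi_2^O(T)&=\begin{cases}1+\chi&\text{if $T$ contains the center and }p(T)\le1,\\
p(T)+\frac1k\big(\chi C(T)+(1-\chi)\one[p(T)\ge2]\big)&\text{otherwise.}\end{cases}
\end{align*}
The \emph{visible costs} $\phi_1,\phi_2$ are obtained by replacing $\chi C(T)$ with $\nu'p(T)$ and every other $\chi$ with $\nu$. Then $\phi_i\le\E\phi_i^O$. All four costs vanish on $\emptyset$, are monotone, and grow by at most $2$ per element.

Let $s=\lceil(1+\delta)m(\nu k+1-\nu)/k\rceil$. A set $S$ belongs to $\I$ if $S\subseteq O$, or if
\begin{equation}\label{eq:ind}
|S|\le s,\qquad\xi(S)\le\lceil s/k\rceil,\qquad\min\{\phi_i(S),\phi_i^O(S)+\delta s\}\le(1+\delta)s+2\quad(i=1,2).
\end{equation}
Let $\V\subseteq\I$ be the family obtained from~\eqref{eq:ind} by replacing the minimum with $\phi_i(S)$. It does not depend on $O$.

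\begin{lemma}\label{lem:system}
If $|O|\le ks$, then $(\N,\I)$ is a $k$-system.
\end{lemma}

\begin{lemma}\label{lem:value}
For large $m$, every $S\in\V$ has $f(S)\le s\big(1-(1-\nu)/k+\OO(k^{-2})\big)$.
\end{lemma}

The independence oracle almost never distinguishes $\I$ from $\V$, while $f(O)$ is about $ks(1+(1-\nu)/k)$. This gives our second result.

\begin{theorem}\label{thm:hard}
There is an absolute constant $C_0$ such that, for every sufficiently large integer $k$, any randomized algorithm for Problem~\eqref{eq:problem} with ratio at most $k+4-2\sqrt2-C_0/k$ makes $e^{\Omega_k(n)}$ independence queries. This holds even if $f$ is given explicitly.
\end{theorem}

\section{Conclusion}

For large $k$, the optimal ratio for non-negative submodular maximization over $k$-systems lies between $k+4-2\sqrt2-\OO(1/k)$ and $k+2-\Omega(1/\sqrt k)$. So no term of order $\sqrt k$ is needed, but non-monotonicity does cost an additive constant. The exact constant remains open, and so does the existence of a fixed gap below $k+2$. Our runs never delete an accepted element, and allowing exchanges seems the natural next step.

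\appendix

\section{Missing Proofs from Section~\ref{sec:alg}}

We use two facts repeatedly. First, let $h\ge0$ be monotone and supermodular, and let a random $B\subseteq A$ contain each element with probability at most $q$. Then
\begin{equation}\label{eq:super}
\E h(U\cup B)\le h(U)+q\,h(U\cup A).
\end{equation}
Indeed, order $A$. Then $h(B\mid U)$ is at most the sum, over $a\in B$, of the non-negative marginals $h(a\mid U\cup A_{<a})$.

Second, for $\Delta\subseteq W$ and a fixed set $T$ disjoint from $\Delta\cap L$,
\begin{equation}\label{eq:clock}
\E f\big(R\cap\Delta\mid T\cup(R\cap W\setminus\Delta)\big)\le\frac1k\sum_{b\in\Delta\cap L}y_b\,\E f\big(b\mid T\cup(R\cap W)\big),
\end{equation}
with equality if $\Delta=W$. To see this, let $\psi(x,x')=\E f(T\cup(R(x)\cap\Delta)\cup(R(x')\cap W\setminus\Delta))$. Its derivative $\psi_1$ in $x$ is the $y$-weighted sum of the expected marginals of the elements of $\Delta\cap L$. By submodularity, $\psi_1$ is non-increasing in $x'$. So the left side of~\eqref{eq:clock} is
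\[\E\int_0^Z\psi_1(x,Z)\,dx\le\E\int_0^Z\psi_1(x,x)\,dx=\frac1k\E\psi_1(Z,Z).\]

\subsection{Proof of Lemma~\ref{lem:ref}}

Order $O$ and put $v_o^*=f(o\mid O_{<o})/f(O)$. Since $O$ is optimal, $f(o\mid O\setminus\{o\})\ge0$, so $v^*\ge0$. Also $v^*(\N)=1$, and $v^*(X)\le f(X)$ for $X\subseteq O$ by submodularity and $f(O)\ge1$. Define
\[h(X)=\max_{X'\subseteq X}\big(v^*(X')-f(X')\big).\]
This function is monotone, and it satisfies $0\le h\le v^*$, $h(O)=0$ and $f\ge v^*-h$. It is supermodular: use the union and the intersection of two maximizers. Let $c^*$ be the vector of marginals of $h$ along an order of $\N$ that starts with $O$. Then $c^*\ge0$, $c^*(O)=0$ and $c^*(\N)=h(\N)\le1$. Supermodularity gives $h\le c^*$. \qed

\subsection{Proof of Lemma~\ref{lem:valid}}

We freeze all sets, labels and distributions at their current values. Then (C0)--(C2) are convex inequalities in $(y,v,c)$, and we verify them at $(y^*,v^*,c^*)$. In (C3) we add a linear term that vanishes at the current point. The claim about sampling is immediate from the formulas.

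\emph{(C0).} For $t>0$, the set $\{s\in S:t_s\ge t\}$ is a base of $\{u:t_u\ge t\}$. Hence $|\{o\in O:t_o\ge t\}|\le k|\{s\in S:t_s\ge t\}|$. Integrate over $t$.

\emph{(C1).} Let $K'\subseteq(K\cap O)\setminus X$ be the set of elements with positive deficiency. Then
\begin{equation}\label{eq:basic}
D_K(X)\le v^*(K')-f(K'\mid X)\le f(X)-v^*(X)+h(X\cup(K\cap O)).
\end{equation}
Now use $h(X\cup O)\le c^*(X)$.

\emph{(C2).} Put $U=X_1\cup X_2\cup(K\cap O)$. By supermodularity, monotonicity and~\eqref{eq:super},
\[\E[h(U\cup Y_1)+h(U\cup Y_2)]\le h(U)+\E h(U\cup Y)\le2h(U)+q\,h(U\cup H).\]
We have $h(U)\le c^*(X_1)+c^*(X_2)$ and $h(U\cup H)\le v^*(X_1)+v^*(X_2)+v^*(K)+v^*(H)$. Add~\eqref{eq:basic} for $X_1\cup Y_1$ and $X_2\cup Y_2$. Its terms $-v^*(X_r)$ cancel the terms $q\,v^*(X_r)$.

\emph{(C3).} Let $G$ be the multilinear extension of $T\mapsto f(X\cup T)$ on $H$. For $0\le\zeta\le\zeta_0=\frac43\ln k$, put $x_a(\zeta)=qy_ae^{(1-y_a)\zeta}$. This is at most $1$ because $y_a\ge3/4$. Let $xy^*$ denote the coordinatewise product. Submodularity gives $G(xy^*)\le G(x)-\sum_a(1-y_a^*)x_a\partial_aG(x)$. Along the curve,
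\[-\frac d{d\zeta}\big(e^{-\zeta}G(x)\big)=e^{-\zeta}\Big(G(x)-\sum_a(1-y_a)x_a\partial_aG(x)\Big).\]
Put $\ell_a=\int_0^{\zeta_0}e^{-\zeta}x_a\partial_aG(x)\,d\zeta$. Integrating and using $G\ge0$, we get
\begin{equation}\label{eq:flow}
\E_Yf(X\cup Y)+\langle\ell,y^*-y\rangle\ge\int_0^{\zeta_0}e^{-\zeta}G(x(\zeta)y^*)\,d\zeta=(1-q/k)f(X)+\E f(B\mid X).
\end{equation}
Here $B\subseteq A=O\cap H$ is generated as follows. Draw $\zeta$ exponentially with rate $1$. If $\zeta\le\zeta_0$, sample $B$ according to $x(\zeta)y^*$, and otherwise let $B=\emptyset$. Each $a\in A$ lies in $B$ with probability $q(1-e^{-y_a\zeta_0})\in[q(1-1/k),q]$.

Let $h_X(T)=\max_{T'\subseteq T}(v^*(T')-f(T'\mid X))$. It is monotone and supermodular, and $h_X(\emptyset)=0$. By~\eqref{eq:super},
\[\E f(B\mid X)\ge\E[v^*(B)-h_X(B)]\ge q(1-1/k)v^*(H)-q\,h_X(A).\]
For every $T'\subseteq A$,
\[f(X)+f(T'\mid X)+\sum_{b\in L}y_b^*f(b\mid X)\ge f(X\cup T'\cup(O\cap L))\ge v^*(T')+v^*(L)-c^*(X).\]
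Hence $h_X(A)\le f(X)+c^*(X)-v^*(L)+\sum_{b\in L}y_b^*f(b\mid X)$. Substituting into~\eqref{eq:flow} proves (C3) at $(y^*,v^*,c^*)$, with $\frac1q\langle\ell,y^*-y\rangle$ added to its left side. This is the promised linear term. \qed

\subsection{Proof of Lemma~\ref{lem:stop}}

Let $z$ be the current point, let $z^*=(y^*,v^*,c^*)$, and fix an inverse-polynomial tolerance $\delta$. A check fails if its estimated violation exceeds $\delta$. With accurate enough estimates, Lemma~\ref{lem:valid} shows that the estimated subgradient $p$ then satisfies $\langle p,z-z^*\rangle\ge\delta/2$. Projecting $z-\delta p/(2\|p\|^2)$ onto $\mathcal P$ lowers $\|z-z^*\|^2$ by at least $\delta^2/(4\|p\|^2)$. Initially $\|z-z^*\|^2\le3n$, and $\|p\|$ is polynomially bounded, so the number of rounds is polynomial. For wrong scalings of $f$, we stop after this many rounds. \qed

\subsection{Proof of Lemma~\ref{lem:priced}}

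Put $\kappa'=(k+1)/k^2$, and let $g_s>0$ be the marginal of $s\in S$ when it is accepted. Then $t_s=(1+y_s/k)g_s-\kappa'c_s$. For $u\notin S$ we have $t_u\ge(1+y_u/k)f(u\mid S)-\kappa'c_u$. Substitute these into (C0) and cancel $\sum_sy_sg_s$:
\[kf(S)-(1+1/k)c(S)\ge\sum_{u\notin S}(1+y_u/k)\,y_uf(u\mid S)-\kappa'\langle y,c\rangle.\]
Since $y_uf(u\mid S)\ge v_u-d_u(S)$, (C1) shows that the sum is at least
\[\sum_{u\notin S}(1+y_u/k)v_u-(1+1/k)\big(f(S)-v(S)+c(S)\big)\ge1+\frac{\langle y,v\rangle}k-(1+1/k)\big(f(S)+c(S)\big).\]
Therefore $(k+1+1/k)f(S)\ge1-(1-\alpha)/k-k^{-2}$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:account}}

At the end of phase $j-1$, all priorities in $W$ are below $\tau_{j-1}$. Moreover, $\tau_{j-1}-\tau_j=4/J$ and $\Pr[Q^{j-1}\ne Q^j]\le nJ^{-1/2}$. So, up to a negligible error,
\begin{equation}\label{eq:inv}
\E f(u\mid S_j\cup(Q^j\cap W_j))\le\tau_j+\kappa c_u\qquad\text{for all }u\in W_j.
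\end{equation}
For $j=1$ this holds because $f(u)\le2$.

The potential $\E f(S\cup(Q^j\cap W))$ starts at $\Phi_0$ and ends at $f(S)$. We account for phase $j$ in four steps, in the following order.
\begin{enumerate}
\item Replace $Q^{j-1}$ by $Q^j$. An element $a\in H$ drops out with probability $y_a(\gamma_a^{j-1}-\gamma_a^j)/k$, independently of $R$. By submodularity, the potential falls by at most $\frac1k\sum_{a\in W_j\cap H}y_a(\gamma_a^{j-1}-\gamma_a^j)m_a^j$.
\item Delete $\Delta_j\cap L$ from $W$. Apply~\eqref{eq:clock} conditionally on $Y$ and $\omega$, and then~\eqref{eq:inv}. The potential falls by at most $\frac1k\sum_{b\in\Delta_j\cap L}y_b(t_b+\kappa c_b)$.
\item Delete $\Delta_j\cap H$ from $W$. The potential falls by at most $\E f(Q^j\cap\Delta_j\cap H\mid S_j\cup(R\cap W_j\setminus\Delta_j))$. The elements with $\omega\le\lambda\gamma_a^j$ form a prefix of our order, so this quantity equals $\frac1k\sum_{a\in\Delta_j\cap H}y_a\gamma_a^j\bar m_a$.
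\item Move the elements accepted in this phase from $W$ to $S$, in order. When $s$ is moved, $W$ contains $s$ and is a subset of what it was when $s$ was offered. So the potential rises by at least $t_s+\kappa c_s$.
\end{enumerate}
Summing over all phases gives
\[kf(S)\ge k\Phi_0+k\sum_{s\in S}t_s+k\kappa\,c(S)-\sum_uy_ut_u-\kappa-\LL(\gamma).\]
Now apply (C0). \qed

\subsection{Proof of Lemma~\ref{lem:phi}}

Since $f\ge0$, we have $k(1-\lambda)\E f(R)\le k\Phi_0\le1+\Xi$. Thus $\E f(R)\le1/k+\OO(\lambda\EE_0)=\OO(\EE_0)$. The equality case of~\eqref{eq:clock} gives $k\E f(R)=\E\sum_{b\in L}y_bf(b\mid R)$. So (C3) yields
\[k\Phi_0=k\E f(R)+\frac1q\E f(Y\mid R)\ge1-\frac{v(H)}k-\Big(1+\frac1k\Big)\E f(R)-\frac{c(L)}k\ge1-\frac1k-\OO\Big(\frac\alpha k+\lambda\EE_0\Big).\]
This is the first claim when $\Xi=0$. When $\Xi>0$, the claim holds because $k\Phi_0=1+\Xi$.

Next, (C1) for $X=R$ gives $k\E f(R)\ge v(L)-\E[f(R)+c(R)]=v(L)-\OO(\EE_0)$. Using $q\lambda=1/k$,
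\[\E f(R\cup Y)=q\big(k\Phi_0-k(1-\lambda)\E f(R)\big)\le q\big(v(H)+\lambda+\OO(\EE_0)\big)=\OO(q\alpha+\EE_0).\qed\]

\subsection{Proof of Lemma~\ref{lem:track}}

Let $S_u$ be the set of elements accepted before $u$ leaves $W$. Define
\[\beta_u^0=\E\big[\one[u\notin R]\,d_u(S_u\cup R)\big],\qquad\beta_u=\E\big[\one[u\notin R]\,d_u(S_u\cup R\cup Y)\big].\]
We first show that
\begin{equation}\label{eq:beta}
\sum_u\beta_u^0=\OO(\EE),\qquad\sum_u\beta_u=\OO(q+\EE),\qquad\sum_{a\in H}\beta_a=\OO(q\alpha+\EE).
\end{equation}
The value $d_u(X)$ does not depend on whether $u\in X$, and $\Pr[u\in Y]\le1/2$. So inserting the factor $\one[u\notin Y]$ into $\beta_u$ loses at most a factor of $2$.

For rejected elements, monotonicity of $d_u$ bounds the three sums by $\E D_\N(S\cup R)$, $2\E D_\N(S\cup R\cup Y)$ and $2\E D_H(S\cup R\cup Y)$. We bound the first two by (C1). We bound the third by (C2) with $K=H_1=H$, $X_1=S\cup R$ and $H_2=X_2=\emptyset$. The estimates~\eqref{eq:beta} then follow from Lemma~\ref{lem:phi}, subadditivity of $f$, $f(S)\le1/k$, $\E c(R)\le1/k$ and $\E c(Y)\le q$.

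Now consider accepted elements. Each has positive priority, so $f(s\mid S_s)\ge t_s>0$. For any set $B$, the numbers $f(s\mid S_s\cup B)$ sum to $f(S\mid B)\ge-f(B)$, and their positive parts sum to at most $f(S)$. Hence
\[\sum_{s\in S\setminus B}d_s(S_s\cup B)\le v(S)+\sum_{s\in S}f(s\mid S_s\cup B)^-\le v(S)+f(S)+f(B).\]
Also $v(S)=\OO(\EE)$, by (C1) for $X=S\cup R$. Taking $B=R$ and $B=R\cup Y$ completes the proof of~\eqref{eq:beta}.

For any $T$, we have $y_uf(u\mid T)\ge\one[u\notin T](v_u-d_u(T))$. If $\omega>\lambda$, then $Q^j=R$. Given $\omega\le\lambda$, the element $u$ lies outside $Q^j$ with probability at least $1-q$. So for $j\le j(u)$, using~\eqref{eq:inv},
\begin{align}
y_um_u^j&\ge(1-1/k)v_u-\beta_u^0,\label{eq:low}\\
y_u\tau_j+\kappa c_u&\ge(1-\lambda)y_um_u^j+\lambda\big((1-q)v_u-\beta_u\big).\label{eq:up}
\end{align}
Taking $j=j(u)$ gives $v_u-y_ut_u\le2v_u/k+\beta_u^0+\lambda\beta_u+\kappa c_u$. Therefore $\sum_u(v_u-y_ut_u)^+=\OO(\EE)$. By (C0), $\sum_uy_ut_u\le kf(S)\le1=v(\N)$. It follows that $\sum_u|y_ut_u-v_u|=\OO(\EE)$.

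Finally, rearranging~\eqref{eq:up} and using $\lambda\le1/2$ gives~\eqref{eq:track} with
\[\epsilon_u=2\big(\lambda|y_ut_u-v_u|+v_u/k+\lambda\beta_u+\kappa c_u\big).\]
The bounds on the sums of the $\epsilon_u$ follow from~\eqref{eq:beta} and $v(H)\le\frac43\alpha$. \qed

\subsection{Proof of Lemma~\ref{lem:two}}

\emph{One phase.} Fix a run and a phase $j$. Let $H''\subseteq H$ be a set of elements with positive overshoot, and put $H'=H''\cap\Delta_j$. Write $Y'=Y\cap H'$, $Y''=Y\cap H''$, $R_\Delta=R\cap\Delta_j$ and $T=S_j\cup(R\cap W_j\setminus\Delta_j)$. Submodularity gives
\[q\sum_{a\in H'}y_a\bar m_a\le\E f(Y'\mid T),\qquad q\sum_{a\in H'}y_am_a\ge\E f(Y'\mid T\cup R_\Delta).\]
Subtracting and regrouping the four values of $f$,
\begin{equation}\label{eq:swap}
q\,e(H')\le\E f(R_\Delta\mid T)-\E f(R_\Delta\mid T\cup Y').
\end{equation}
By~\eqref{eq:clock} and~\eqref{eq:track}, the first term is at most $\frac1k\sum_{b\in\Delta_j\cap L}(y_bt_b+\epsilon_b)$.

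The subtracted term is at least $\E\sum_{b\in R_\Delta}f(b\mid X\setminus\{b\})$, where $X=S\cup R\cup Y''$. Given $Z$, the event $b\in R$ is independent of $X\setminus\{b\}$, and its odds are $e^{y_bZ}-1\le y_b(e^Z-1)$. Hence
\[\E\big[\one[b\in R]f(b\mid X\setminus\{b\})\big]\ge\frac{v_b}{k+1}-\E\big[(e^Z-1)\one[b\notin R]\,d_b(X)\big].\]
This also holds when $y_b=0$, since then $d_b=v_b$ and $\E[e^Z-1]=1/(k-1)$.

Let $Z'$ be an independent exponential variable of rate $k-1$, and put $R^*=R(Z+Z')$. The density of $Z+Z'$ at $x$ is $(k-1)(e^x-1)$ times that of $Z$. So~\eqref{eq:swap} becomes
\begin{equation}\label{eq:phase}
q\,e(H')\le\sum_{b\in\Delta_j\cap L}\Big(\frac{|y_bt_b-v_b|+\epsilon_b}k+\frac{v_b}{k^2}+\frac{\E\big[\one[b\notin R^*]\,d_b(S\cup R^*\cup Y'')\big]}{k-1}\Big).
\end{equation}
All terms on the right are non-negative.

\emph{Coloring the phases.} Give $\tau_0$ a uniform color in $\{1,2\}$. Each $\tau_j$ keeps the color of $\tau_{j-1}$ with probability $\tau_j/\tau_{j-1}$, and otherwise gets a fresh uniform color. Then two labels $t,t'$ have different colors with probability $\rho(t,t')$. For a color $i$, define:
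\begin{itemize}
\item $H_{i,1}$, the set of $a\in H$ with $e_a>0$ and $t_a$ of color $i$;
\item $H_{i,2}$, the set of $a\in H$ with $e_a'>0$, $t_a'$ of color $i$, and $t_a$ of the other color;
\item $K_i$, the set of $b\in L$ for which $t_b$ or $t_b'$ has color $i$.
\end{itemize}
The sets $H_{i,1}$ and $H_{i,2}$ are disjoint. The left side of the lemma is the expectation of $\sum_i(e(H_{i,1})+e'(H_{i,2}))$. Put $X_1=S\cup R^*$, $X_2=S'\cup R^*$ and $Y_{i,r}=Y\cap H_{i,r}$. For the $r$-th run, sum~\eqref{eq:phase} with $H''=H_{i,r}$ over the phases of color $i$. By Lemma~\ref{lem:track},
\begin{equation}\label{eq:colors}
q\sum_i\big(e(H_{i,1})+e'(H_{i,2})\big)\le\frac1{k-1}\sum_{i,r}\E D_{K_i}(X_r\cup Y_{i,r})+\OO\Big(\frac{\EE+\EE'}k\Big).
\end{equation}

\emph{Applying (C2).} We use (C2) for $(X_1,X_2,K_i,H_{i,1},H_{i,2})$, summed over $i$ and averaged over $R^*$ and the coloring. We bound its right side term by term.

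The variable $Z'$ is distributed as a sum of copies of $Z$ whose number is geometric with mean $k/(k-1)$. So $R^*$ is distributed as a union of independent copies of $R$, at most three on average. Subadditivity gives $\E f(R^*)=\OO(\EE_0)$ and $\E c(R^*)\le3/k$. By submodularity and~\eqref{eq:track},
\[\E f(Y_{i,1}\mid X_1)\le q\sum_{a\in H_{i,1}}y_am_a\le q\sum_{a\in H}(y_at_a+\epsilon_a)=\OO(q(\alpha+\EE)).\]
The same argument applies to the second run.

Finally, $v_b\,\rho(t_b,t_b')\le|y_bt_b-v_b|+|y_bt_b'-v_b|$, as one sees by comparing $v_b$ with $y_b\max\{t_b,t_b'\}$. Therefore
\[\E[v(K_1)+v(K_2)]=v(L)+\sum_{b\in L}v_b\,\rho(t_b,t_b')\le1+\OO(\EE+\EE').\]
Altogether, the double sum in~\eqref{eq:colors} has expectation at most $q+\OO(q\alpha+\EE+\EE')$. Dividing~\eqref{eq:colors} by $q$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:sched}}

In this proof, $\E$ averages over two independent uniformly random runs. By~\eqref{eq:track} and $y_a\bar m_a\le y_am_a+e_a$, an element $a$ contributes to $\LL(\hat\gamma)$ at most
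\[\epsilon_a+2y_a\sum_j(\hat\gamma_a^{j-1}-\hat\gamma_a^j)(\tau_j-t_a)^++\hat\gamma_a^{j(a)}e_a.\]
We choose $\hat\gamma_a$ separately for each $a$, from two options, and ignore $\epsilon_a$ for now. Keeping $\hat\gamma_a\equiv1$ costs $\bar e=\E e_a$. Alternatively, we set a \emph{deadline} at a threshold $\ell$: we lower $\hat\gamma_a$ linearly from $1$ to $0$ during the $\sqrt J$ phases that end at $\ell$. There is room for this because all labels are at most $2$ and $\tau_0=4$. Up to a negligible error, a deadline costs
\[2G+\E\big[e_a\one[t_a>\ell]\big],\qquad\text{where }G=y_a\E(\ell-t_a)^+.\]

Put $\theta=y_a\E t_a$ and $B=\E[e_a'\rho(t_a,t_a')]$. We claim that one of the two options costs at most
\begin{equation}\label{eq:option}
(1-\sigma)(\bar e+B)+64\sigma^2\theta.
\end{equation}
This is clear if $\bar e=0$. Otherwise choose a label $\ell$ with $\E[e_a\one[t_a>\ell]]\le\bar e/2\le\E[e_a\one[t_a\ge\ell]]$.

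If $G\le\bar e/8$, the deadline costs at most $\frac34\bar e\le(1-\sigma)\bar e$. Now suppose $G>\bar e/8$, so that $\ell>0$. For $t'\ge\ell$ we have $\rho(t,t')\ge(\ell-t)^+/(2\ell)$. Also $y_a\ell\le\theta+G$. By independence of the two runs,
\[B\ge\frac{\bar e}4\cdot\frac G{\theta+G}\ge\frac{\bar e^2}{4(8\theta+\bar e)}.\]
Using $x^2/z\ge2\sigma x-\sigma^2z$ and $\sigma\le1/8$,
\[(1-\sigma)B\ge\frac{\bar e^2}{8(8\theta+\bar e)}\ge2\sigma\bar e-8\sigma^2(8\theta+\bar e)\ge\sigma\bar e-64\sigma^2\theta.\]
So the first option satisfies~\eqref{eq:option}, and the claim holds.

Now sum~\eqref{eq:option} over $a\in H$. Lemma~\ref{lem:two} bounds the sum of $\bar e+B$. Lemma~\ref{lem:track} bounds the sum of the $\epsilon_a$, and shows that the sum of the $\theta$ is $\OO(\alpha+\E\EE)$. Since $\sigma^2=1/k$, the lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:alg}}

The schedules form a polytope of polynomial diameter, and the losses have polynomially bounded gradients. So the average regret of the inner loop is negligible. Lemmas~\ref{lem:account}, \ref{lem:phi} and~\ref{lem:sched} then give
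\[k\,\E_{\rm run}f(S)\ge1-\frac2k+\frac\sigma k+\Xi+k\kappa\,\E_{\rm run}c(S)-\OO\Big(\frac\alpha k+\lambda\,\E_{\rm run}\EE+\kappa\Big).\]
We have $\lambda\EE=k^{-5/3}+\lambda\Xi+\lambda c(S)$, and $\lambda=k^{-2/3}$ is of smaller order than $k\kappa=k^{-3/5}$. So the errors involving $\Xi$ and $c(S)$ are absorbed by the positive terms. For an absolute constant $C\ge1$, some run therefore has
\[kf(S)\ge1-\frac2k+k^{-3/2}-\frac{C\alpha}k-\OO(k^{-8/5}).\]
Use this run if $\alpha\le\sigma/(2C)$, and use Lemma~\ref{lem:priced} otherwise. In both cases, for large $k$,
\[kf(S)\ge1-\frac2k+\frac{k^{-3/2}}{3C}.\]
The scaling of $f$ and the failure probability each cost a factor $1+\OO(k^{-3})$. The ratio is thus at most $k+2-1/(3C\sqrt k)+\OO(1/k)$, and we may take $\eta=1/(4C)$. The running time is polynomial by Lemma~\ref{lem:stop}. \qed

\section{Missing Proofs from Section~\ref{sec:hard}}

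\subsection{Proof of Lemma~\ref{lem:system}}

The family $\I$ is closed under taking subsets because all costs are monotone. Let $S,U\in\I$ with $|U|>k|S|$. It suffices to show that some element of $U\setminus S$ can be added to $S$. Since $|U|\le ks$, we have $|S|<s$.

Every set of size at most $\lceil s/k\rceil$ satisfies~\eqref{eq:ind}. This settles the case $|U|\le s$. Otherwise $U\subseteq O$. If also $S\subseteq O$, we are done, so assume that $S$ satisfies~\eqref{eq:ind}. We show that at least $|O|-k|S|$ elements of $O\setminus S$ can each be added to $S$. One of them must then lie in $U$.

Let $F_1$ be the set of $o\in O\setminus S$ whose addition changes none of $\xi,\phi_1,\phi_1^O$. Let $F_2\subseteq F_1$ consist of those that also leave $\phi_2$ and $\phi_2^O$ unchanged. We claim that
\begin{equation}\label{eq:free}
k\phi_i^O(S)\le k|S|+|F_i|\qquad(i=1,2).
\end{equation}
We verify this in each gadget, where $T\ne\emptyset$ is the part of $S$ in that gadget.
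\begin{itemize}
\item \emph{$i=1$.} If $\chi=0$ or $p(T)\ge2$, then $\phi_1^O(T)\le|T|$. Otherwise $k\phi_1^O(T)=2k-1$. The leaves of $O$ in the colors missed by $T$ then lie in $F_1$, and there are at least $k-1$ of them.
\item \emph{$i=2$, $\chi=0$.} Here $\phi_2^O(T)\le|T|$, unless $p(T)\ge2$ and $T$ misses the center. In that case $k\phi_2^O(T)=kp(T)+1$, and the center lies in $F_2$.
\item \emph{$i=2$, $\chi=1$, $T$ contains the center, $p(T)\le1$.} Here $\phi_2^O(T)=2$. Either $|T|\ge2$, or $T$ is just the center and all $k$ leaves of $O$ lie in $F_2$.
\item \emph{$i=2$, $\chi=1$, all other cases.} Here $k\phi_2^O(T)=kp(T)+C(T)$. For each color counted by $C(T)$, either $T$ has two leaves of that color, or the leaf of $O$ in that color lies in $F_2$.
\end{itemize}

Suppose that adding some element of $O$ violates the $i$-th cost constraint in~\eqref{eq:ind}, and take the largest such $i$. Costs grow by at most $2$, so $\phi_i^O(S)>s$. By~\eqref{eq:free}, $|F_i|>ks-k|S|\ge|O|-k|S|$. Every element of $F_i$ can be added to $S$, by the definition of $F_i$ and the choice of $i$.

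If there is no such $i$, then every element of $O$ in a gadget missed by $S$ can be added. Each gadget holds at most $k$ elements of $O$, so there are at least $|O|-k|S|$ such elements. \qed

\subsection{Proof of Lemma~\ref{lem:value}}

We show that $f(T)\le\lambda_1\phi_1(T)+\lambda_2\phi_2(T)+\xi(T)/k$ in each gadget. If $T$ contains the center, both costs are at least $1+\nu'$, so the right side is at least $w$. Suppose that $T\ne\emptyset$ misses the center. Using $\nu^2+2\nu=1$, the right side for $p(T)=1$ and $p(T)=2$ is, respectively,
\begin{align*}
\lambda_1(1+\nu')+\lambda_2\Big(1+\frac{\nu'}k\Big)&=1+\frac1{k^2}+\frac{3\nu}{k^3}-\frac{2\nu}{k^4}\ge1,\\
\lambda_1(1+\nu')+\lambda_2\Big(2+\frac{2\nu'+1-\nu}k\Big)&=2+\frac{2-\nu}{k^2}+\frac{2+4\nu}{k^3}-\frac{4\nu}{k^4}\ge2.
\end{align*}
Each further color adds at least $\lambda_1+\lambda_2+1/k\ge1$. Summing over the gadgets, every $S\in\V$ has
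\[f(S)\le(\lambda_1+\lambda_2)\big((1+\delta)s+2\big)+\frac{\lceil s/k\rceil}k.\]
The lemma follows because $\lambda_1+\lambda_2=1-(1-\nu)/k+2/k^2$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Here $n=m(k^2+1)$, and constants in $\Omega(\cdot)$ may depend on $k$. By Hoeffding's inequality, except with probability $e^{-\Omega(m)}$ we have $|O|\le ks$ and $f(O)\ge(1-\delta)m(\nu k+(1-\nu)w)$. On this event $\I$ is a $k$-system by Lemma~\ref{lem:system}. Since $w=1+\nu+\OO(1/k)$, on this event we also have
\begin{equation}\label{eq:opt}
f(O)\ge ks\Big(1+\frac{1-\nu}k-\OO(k^{-2})\Big).
\end{equation}

Fix a set $S\notin\V$. It can lie in $\I$ in only two ways.
\begin{itemize}
\item For some $i$, $\phi_i^O(S)<\phi_i(S)-\delta s\le\E\phi_i^O(S)-\delta s$. The gadgets contribute independent terms in $[0,k+2]$, so this has probability $e^{-\Omega(m)}$.
\item $S\subseteq O$. Since $|S|>s/k$, the set $S$ must then meet at least $s/k^2$ gadgets. In each of them the inclusion has probability at most $1-\nu$. So this too has probability $e^{-\Omega(m)}$.
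\end{itemize}
Thus any fixed query gets the same answer from $\I$ and from $\V$, except with probability $e^{-\Omega(m)}$.

Fix the random bits of an algorithm, and count its output as a query. Let it make at most $e^{\beta m}$ queries, where $\beta>0$ is small enough in terms of $k$. Apply a union bound to the queries that it makes when answered according to $\V$. Except with probability $e^{-\Omega(m)}$, it receives the same answers from $\I$, and so its output lies in $\V$. Conditioning on the event of the first paragraph does not affect this bound.

Every independent set has value $\OO(ks)$, so the exceptional event contributes $o(s)$ to the expected value. By Lemma~\ref{lem:value} and~\eqref{eq:opt}, the ratio on some instance is at least
\[k\cdot\frac{1+(1-\nu)/k-\OO(k^{-2})}{1-(1-\nu)/k+\OO(k^{-2})}=k+2(1-\nu)-\OO(1/k)=k+4-2\sqrt2-\OO(1/k).\qed\]

\end{document}
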